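# A SHORT PROOF OF THE SQ-UNIVERSALITY OF ONE-RELATOR RELATIVE PRESENTATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko proved that a nontrivial torsion-free group becomes SQ-universal when at least two generators and a single relator are adjoined to it. We give a short proof. Either the resulting group has a finitely presented quotient that maps onto a lamplighter group, or it is an HNN-extension whose base has a free factor of infinite rank. In the second case, one explicit substitution embeds any countable group into a quotient.

*Key words*: relative presentations, SQ-universality, HNN-extensions, Freiheitssatz.

*MSC*: 20E06, 20F05, 20F06.

## 1. Introduction

A group is *SQ-universal* if each countable group is isomorphic to a subgroup of one of its quotients. Nonabelian free groups have this property [HNN49]. So does any group with an SQ-universal quotient, and any group with an SQ-universal subgroup of finite index [Neu73]. For one-relator groups, the classical result is the following.

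**Sacerdote–Schupp theorem** [SaSc74]. *Every one-relator group on three or more generators is SQ-universal.*

Our subject is its relative version, the main theorem of [Kl06].

**Theorem 1** (Klyachko). *Let $G\ne1$ be torsion-free, $n\ge2$, and $w\in G*F(x_1,\dots,x_n)$. Then the group*
$$\widetilde G=\langle G,x_1,\dots,x_n\mid w=1\rangle=\bigl(G*F(x_1,\dots,x_n)\bigr)/\langle\!\langle w\rangle\!\rangle$$
*is SQ-universal.*

The only earlier proof we know is the original one. It passes to a central extension of a one-relator group and then uses unique products, iterated amalgams, two small cancellation constructions and a strengthened Freiheitssatz. It depends on theorems of Sacerdote–Schupp, Stöhr–Gromov, Brodskii and Cohen–Rourke, and on two car-crash theorems. Of all this we retain one car-crash theorem, Theorem 2 below.

We work instead with a single homomorphism $\widetilde G\to\mathbb Z$. Rewrite $w$ in its kernel, as in Magnus's method, and consider the exponent sums of the new free generators. If they are coprime, the *rewritten* relator is unimodular, whatever the original relator was. Then $\widetilde G$ is an HNN-extension, and, unless $G$ maps onto $\mathbb Z$, the following fact applies.

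**Proposition 1.** *Let $P$ and $Q$ be proper subgroups of a group $A$, and let $Y$ be a free group of countably infinite rank. Then every HNN-extension of $A*Y$ with associated subgroups $P*Y$ and $Q*Y$ is SQ-universal.*

The use of Magnus's HNN splitting to prove SQ-universality goes back to [SaSc74]. Proposition 1 could also be deduced from the theory of acylindrically hyperbolic groups ([MO15], [DGO17]), but our proof needs only normal forms.

The remaining cases are covered by an observation of G. Baumslag ([Ba93, Section IV.3, Theorem 7]; see also [How98]).

**Proposition 2.** *A finitely presented group that maps onto the lamplighter group $\mathbb Z_q\wr\mathbb Z$, where $q$ is prime, is SQ-universal.*

The HNN splitting comes from the following Freiheitssatz.

**Proposition 3.** *Let $P$ and $K$ be torsion-free groups, and let $w\in P*K$ be not conjugate into $P$. Suppose that some homomorphism $\sigma\colon P*K\to\mathbb Z$ satisfies $\sigma(K)=0$ and $\sigma(w)=1$. Then $P\cap\langle\!\langle w\rangle\!\rangle=1$.*

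This is a slight extension of [Kl06a, Lemma 1], and we use the same rewriting of the relator, which originates in [Kl93]. Two preliminary substitutions remove the exceptional cases of that argument, which required the second car-crash theorem and the work of Cohen and Rourke.

An element $a$ is called *transcendental* over a subgroup $M$ if $a$ has infinite order and $\langle M,a\rangle=M*\langle a\rangle$.

**Theorem 2** ([Kl93]; see also [FeR96]). *Let $\varphi\colon M\to N$ be an isomorphism between subgroups of a group $L$, and let*
$$w=ct\prod_{i=1}^r b_it^{-1}a_it,\qquad r\ge1,\quad a_i,b_i,c\in L,$$
*where each $a_i$ is transcendental over $M$ and each $b_i$ is transcendental over $N$. Then $L$ embeds naturally into*
$$\langle L,t\mid w=1,\ \mu^t=\varphi(\mu)\ \ (\mu\in M\setminus1)\rangle.\tag{1}$$

In [Kl06] this theorem is quoted without proof. If it is quoted here too, our argument ends with Section 5. For completeness, Section 6 proves it by a short count. Thus we take for granted only the basic theory of free products and HNN-extensions [LS77], the facts in the first paragraph, and Howie's form of the van Kampen lemma. The auxiliary Theorems 2–4 of [Kl06] are neither used nor reproved.

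**Notation.** We write $x^y=y^{-1}xy$. The free group with basis $X$ is $F(X)$, the normal closure of $X$ is $\langle\!\langle X\rangle\!\rangle$, and $\mathbb Z_q=\mathbb Z/q\mathbb Z$.

## 2. Proof of Theorem 1

Killing $x_3,\dots,x_n$, we may assume that there are just two additional generators, $x$ and $y$. After a change of basis in $F(x,y)$, the exponent sum of $y$ in $w$ is zero.

We may also assume that $w$ is not conjugate into $F(x,y)$. Otherwise $\widetilde G$ maps onto $G*\langle y\rangle\cong\langle G,x,y\mid xg=1\rangle$, where $g\in G\setminus1$, and we replace $w$ by $xg$.

From now on, put $x_i=x^{y^i}$ and $G_i=G^{y^i}$ for $i\in\mathbb Z$. These conjugates generate their free product, which contains $w$. After conjugation, $w$ is a cyclically reduced word in the $x_i$ and the groups $G_0,\dots,G_m$, where $m\ge0$, and both $G_0$ and $G_m$ occur in it. Let $e_i$ be the exponent sum of $x_i$ in this word.

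**Case 1:** *some prime $q$ divides all $e_i$.* The one-relator group $\widetilde G/\langle\!\langle G\rangle\!\rangle$ maps onto $\mathbb Z_q\wr\mathbb Z$, with $x$ and $y$ going to the standard generators. Indeed, the images of the $x_i$ commute and have order $q$, so $w$ goes to $1$. Proposition 2 applies.

**Case 2:** *$G$ maps onto $\mathbb Z$.* Then $\widetilde G$ maps onto a one-relator group $\langle x,y,z\mid\overline w=1\rangle$, where $y$ has exponent sum zero in $\overline w$. Write $\mathbb Z_2\wr\mathbb Z=\Lambda\rtimes\langle y\rangle$, where $\Lambda=\mathbb Z_2[y^{\pm1}]$.

For $\xi,\zeta\in\Lambda$, the substitution $x\mapsto\xi$, $y\mapsto y$, $z\mapsto\zeta$ sends $\overline w$ to $\alpha\xi+\beta\zeta$, where $\alpha,\beta\in\Lambda$ depend only on $\overline w$. Since $\Lambda$ is a principal ideal domain, the equation $\alpha\xi+\beta\zeta=0$ has a solution with $\Lambda\xi+\Lambda\zeta=\Lambda$. This gives an epimorphism onto $\mathbb Z_2\wr\mathbb Z$, and Proposition 2 applies again.

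**Case 3:** *the $e_i$ have greatest common divisor $1$, and every homomorphism $G\to\mathbb Z$ is trivial.* Let $X$ be the free group on the finitely many $x_i$ that occur in $w$, and let $Y$ be the free group on all the other $x_i$. Put
$$A=(X*G_0*\dots*G_m)/\langle\!\langle w\rangle\!\rangle,\qquad P=X*G_0*\dots*G_{m-1},\qquad Q=X*G_1*\dots*G_m.$$
By Bézout's identity, there is a homomorphism $\sigma\colon X*G_0*\dots*G_m\to\mathbb Z$ that kills each $G_i$ and satisfies $\sigma(w)=1$. Proposition 3, applied with $K=G_m$ and with $K=G_0$, shows that $P$ and $Q$ embed into $A$.

Both subgroups are proper. If $P=A$, then $\sigma|_P$ is a homomorphism $A\to\mathbb Z$, and it kills the image of $G_m$ by our assumption on $G$. Hence $\sigma$ factors through $A$, which contradicts $\sigma(w)=1$. The same argument applies to $Q$.

The shift $x_i\mapsto x_{i+1}$, $G_i\to G_{i+1}$ is an isomorphism $\varphi\colon P*Y\to Q*Y$, and Tietze transformations give
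$$\widetilde G=\langle A*Y,\ y\mid h^y=\varphi(h)\ \ (h\in P*Y)\rangle.$$
So $\widetilde G$ is SQ-universal by Proposition 1. ∎

## 3. Proof of Proposition 1

Let $S$ be a countable group, which we may assume infinite, and list its nonidentity elements as $s_1,s_2,\dots$. Let $u_1,v_1,u_2,v_2,\dots$ be a basis of $Y$. No group is a union of two proper subgroups, so we can choose $a\in A\setminus(P\cup Q)$. Define
$$\pi\colon A*Y\to B=(A\times S)*F(u_1,u_2,\dots),\qquad \pi|_A=\mathrm{id},\quad u_i\mapsto u_i,\quad v_i\mapsto a\,u_i\,s_i.$$
This homomorphism is surjective. We claim that it is injective on $P*Y$.

Take a reduced word $p_0z_1p_1\cdots z_kp_k$ with $k\ge1$. Here $p_j\in P$, each $z_j$ is one of the letters $u_i^{\pm1},v_i^{\pm1}$, and $p_j\ne1$ whenever $z_{j+1}=z_j^{-1}$. Each $\pi(z_j)$ contains exactly one letter $u_i^{\pm1}$. Two consecutive such letters are mutually inverse only if the subword $z_jp_jz_{j+1}$, or its inverse, has one of the following forms, with $p\in P$:

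1. $zpz^{-1}$ with $p\ne1$; the coefficient between the two letters is then conjugate to $p$;
2. $u_i^{-1}pv_i$; the coefficient is $pa$;
3. $v_ipu_i^{-1}$; the coefficient is $s_ip$.

None of these coefficients is trivial in $A\times S$. So no letters cancel, and the image of the word is nontrivial. Likewise, $\pi$ is injective on $Q*Y$.

Consequently, any isomorphism $P*Y\to Q*Y$ induces an isomorphism $\pi(P*Y)\to\pi(Q*Y)$. The corresponding HNN-extension of $B$ contains $S$ and is a quotient of the given HNN-extension. ∎

## 4. Proof of Proposition 2

The group $\mathbb Z_q\wr\mathbb Z$ is the direct limit of the natural epimorphisms $W_1\to W_2\to\cdots$, where
$$W_k=\langle x,y\mid x^q=1,\ [x,x^{y^i}]=1\ \ (1\le i\le k)\rangle.$$
An epimorphism from a finitely presented group onto this limit lifts to an epimorphism onto some $W_k$. Indeed, only finitely many equalities have to hold: the defining relations, and expressions for $x$ and $y$ in the images of the generators.

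Now $W_k$ is an HNN-extension of the finite group $\mathbb Z_q^{k+1}$. The kernel of the natural map $W_k\to\mathbb Z_q\wr\mathbb Z_{k+1}$ meets every conjugate of this base trivially, so it is free. It has finite index, and it is not cyclic because $\mathbb Z_q\wr\mathbb Z$ is not virtually cyclic. Hence $W_k$ is SQ-universal. ∎

## 5. Proof of Proposition 3

**Lemma 1.** *In a torsion-free free product $M*K$, every element $a\notin M$ is transcendental over $M$.*

**Proof.** Multiplying $a$ on either side by elements of $M$ does not affect transcendence. So assume that its normal form begins and ends with $K$-syllables. Write this form as $v^{-1}dv$, where $d$ is either a single syllable or a word whose first and last syllables are not mutually inverse. As there is no torsion, each power $a^k=v^{-1}d^kv$ with $k\ne0$ also begins and ends with $K$-syllables. Therefore nothing cancels in an alternating product of such powers and elements of $M\setminus1$. ∎

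Choose $t\in P$ with $\sigma(t)=1$. We make two reductions.

*We may assume that $P$ has trivial centre.* Just replace $P$ by $P*\mathbb Z$ and extend $\sigma$ by zero.

*We may assume that the cyclically reduced form of $w$ has a $P$-syllable on which $\sigma$ is negative.* Up to conjugacy, $w=k_1p_1\cdots k_lp_l$ with $l\ge1$, $k_i\in K\setminus1$ and $p_i\in P\setminus1$. Fix $g\in K\setminus1$. The endomorphism of $P*K$ that fixes $P$ pointwise and conjugates $K$ by $tg$ sends $w$ to the cyclically reduced word
$$w'=\prod_i g^{-1}\,t^{-1}\,k_i\,t\,g\,p_i.$$
We have $\sigma(w')=1$ and $P\cap\langle\!\langle w\rangle\!\rangle\subseteq P\cap\langle\!\langle w'\rangle\!\rangle$, so we may replace $w$ by $w'$.

Put $H=P\cap\ker\sigma$ and $K_i=K^{t^i}$. Then $\ker\sigma$ is the free product of $H$ and all the $K_i$, $i\in\mathbb Z$. Let $U_m=H*K_0*\dots*K_m$, with $U_{-1}=H$. Consider the conjugates of $w$ of the form
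$$ct\prod_{i=1}^r b_ia_i^t,\qquad m,r\ge0,\quad a_i,b_i,c\in U_m.\tag{2}$$
They exist, even with $r=0$: conjugate $w$ by a large power of $t$. Choose an expression (2) with $(m,r)$ lexicographically least. Put $L=U_m$, $M=U_{m-1}$ and $N=M^t$, so that $L=M*K_m=N*K_0$.

We claim that $r\ge1$. Suppose that $r=0$. If $m=0$, then $c\in H*K$, and $\sigma$ takes only the values $0$ and $1$ on the syllables of the cyclically reduced form of $ct$. The second reduction excludes this. If $m>0$, then $L=\langle M,M^t\rangle$, so $tc$ has the form (2) with coefficients in $U_{m-1}$, contrary to minimality.

Next, $a_i\notin M$ and $b_i\notin N$, since otherwise $r$ could be decreased:

- If $a_i\in M$, then $b_ia_i^t\in L$ can be absorbed into $b_{i+1}$ or, for $i=r$, cyclically into $c$.
- If $b_i=\mu^t$ with $\mu\in M$, then $a_{i-1}^tb_ia_i^t=(a_{i-1}\mu a_i)^t$ for $i>1$, and $ctb_1a_1^t=(c\mu a_1)t$ for $i=1$.

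The group $P*K$ is the HNN-extension of $L$ with stable letter $t$ conjugating $M$ to $N$. By Lemma 1, Theorem 2 applies and gives $L\cap\langle\!\langle w\rangle\!\rangle=1$. Hence the normal subgroup $D=P\cap\langle\!\langle w\rangle\!\rangle$ of $P$ satisfies $[D,P]\subseteq D\cap H=1$. Thus $D$ is central in $P$, and so it is trivial. ∎

## 6. Proof of Theorem 2

The count below is the car motion of [Kl93] recast as a system of weights. A related counting proof is due to Chen [Ch23].

A *diagram* over (1) is a cell decomposition of the oriented sphere with directed edges and with corners labelled by elements of $L$. An edge reads $t$ along its direction and $t^{-1}$ against it. Each face, read anticlockwise, must spell a relator or its inverse, up to cyclic permutation. The *label of a vertex* is the clockwise product of its corner labels. A diagram is *reduced* if no two distinct faces are mirror images of each other across a common edge.

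**Lemma 2** [How83]. *If $L$ does not embed naturally into the group (1), then there is a diagram in which exactly one vertex has a nontrivial label. Such a diagram with the fewest faces is reduced.*

Suppose that Theorem 2 fails, and take such a minimal diagram. The faces for the relators $t^{-1}\mu t\varphi(\mu)^{-1}$ are digons. Two distinct digons have no common edge, since they could be merged into one. No digon is glued to itself, since it would fill the sphere and give two nontrivial vertex labels.

Collapse each digon to an edge, which we call *thick*. It keeps a label from $M\setminus1$ at its tail and a label from $N\setminus1$ at its head, and these still enter the vertex labels. Let $\mathsf V,\mathsf E,\mathsf F$ be the numbers of vertices, edges and faces of the resulting map. Each face is *positive* or *negative* according as it spells $w$ or $w^{-1}$.

Number the letters $t^{\pm1}$ of $w$ by $0,\dots,2r$, and number the sides of each face accordingly. Put $(d_1,\dots,d_{2r})=(b_1,a_1,\dots,b_r,a_r)$, so that the corner $d_j^{\pm1}$ lies between sides $j-1$ and $j$. At an $a$-corner both edges leave the vertex, and at a $b$-corner both enter it. At a $c$-corner, side $0$ leaves the vertex and side $2r$ enters it.

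**The weights.** Fix numbers
$$0=\tau_0=\tau_1<\tau_2<\dots<\tau_{2r}=\tau_{2r+1}=\tfrac12.$$
Assign to side $j$ an arc of the circle $\mathbb R/\mathbb Z$: the arc $[\tau_j,\tau_{j+1}]$ in a positive face, and $[-\tau_{j+1},-\tau_j]$ in a negative face. Its endpoints are the *times* at which the side starts and ends, as we go anticlockwise around the face. Thus a corner $d_j^{\pm1}$ has the single time $\pm\tau_j$. A $c$-corner has time $0$ on its outgoing edge and time $\frac12$ on its incoming edge.

Let the two sides of an edge carry the arcs $[\alpha,\beta]$ and $[\alpha',\beta']$. These sides traverse the edge in opposite directions, so they cannot have both the same number and the same sign. Hence one of two cases occurs.

- The arcs do not overlap and leave two gaps on the circle, from $\beta$ to $\alpha'$ and from $\beta'$ to $\alpha$, with lengths in $[0,1)$. Give the length of the first gap as a *weight* to the end of the edge where the times are $\beta,\alpha'$. Give the length of the second gap to the other end.
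- The arcs are the same point, so the sides are both numbered $0$ or both numbered $2r$. Give weight $1$ to the end lying between the two $c$-corners, and weight $0$ to the other end.

In both cases, the two weights and the lengths of the two arcs add up to $1$. The arcs of each face have total length $\frac12$, so the sum of all weights is $\mathsf E-\mathsf F/2$. Moreover, as we go anticlockwise around a vertex, crossing an edge-end increases the time by its weight, modulo $1$.

**Lemma 3.** *Let $v$ be a vertex with exactly $\kappa$ $c$-corners. The total weight at $v$ is at least $1+\kappa/2$, unless $\kappa=0$ and the label of $v$ is nontrivial.*

**Proof.** Let $\kappa=0$. After a circuit of $v$ the time returns to its initial value, so the total weight is a nonnegative integer. Suppose that it is zero. Then all corners at $v$ have the same time, so they are all $d_j^{\pm1}$ for a single $j$. Since the diagram is reduced, adjacent corners $d_j$ and $d_j^{-1}$ are separated by a thick edge. Hence the label of $v$ is a nonempty reduced word in $M*\langle a_i\rangle$ or in $N*\langle b_i\rangle$. By transcendence, it is nontrivial in $L$.

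Let $\kappa>0$. The $c$-corners divide the edge-ends at $v$ into $\kappa$ blocks, alternately outgoing and incoming. In particular, $\kappa\ge2$.

An outgoing block begins and ends at time $0$, so its weight is an integer. If there is a corner inside the block, it is an $a$-corner, with time $\pm\tau_{2i}\ne0$, so the weight is positive. Otherwise the block is a single edge-end whose two sides are numbered $0$, and its weight is $1$. The same argument applies to an incoming block, with time $\frac12$ and side number $2r$, because the $b$-corners have times $\pm\tau_{2i-1}\ne\frac12$. So the total weight is at least $\kappa\ge1+\kappa/2$. ∎

Each face has one $c$-corner, and at most one vertex is an exception in Lemma 3. Summing over the vertices gives
$$\mathsf E-\mathsf F/2\ \ge\ \mathsf V-1+\mathsf F/2.$$
That is, $\mathsf V-\mathsf E+\mathsf F\le1$, which contradicts Euler's formula. ∎
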